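\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\aSR}{\widetilde{\mathrm{SR}}}
\newcommand{\unit}[1]{\langle #1\rangle}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\rank}{rank}

\title{A Discreteness Criterion for All Asymptotic Tensor Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bri\"et, Christandl, Leigh, Shpilka and Zuiddam proved that asymptotic subrank
and asymptotic slice rank have no accumulation points on order-three tensors
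with coefficients in a finite set. Their general theorem requires the parameter
to lie between the asymptotic subrank and the smallest dimension.

We remove this requirement. A parameter that is monotone under asymptotic
restriction is discrete on such tensors if and only if it is discrete on direct
sums of equal identity matrices. In particular, the rates of conversion to any
fixed target tensor form a discrete set.

We also give the optimal effective form of the discreteness theorem. We
determine exactly how large a concise tensor with $c$ slices must be to
guarantee an asymptotic restriction to $c$ independent matrices of rank $m$.
The case $m=1$ shows that the threshold $N(c)$ of Bri\"et et al.\ equals
$(c-1)^{c-1}+c-1$ over every field.
\end{abstract}

\section{Introduction}

Many questions in algebraic complexity, quantum information and combinatorics
ask how fast some parameter grows on the Kronecker powers of a tensor. These
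growth rates are real numbers that we can rarely compute. Nevertheless,
Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite[Theorem~1.3]{BCLSZ}
showed that two of them, the asymptotic subrank $\aQ$ and the asymptotic slice
rank $\aSR$, are \emph{discrete} on order-three tensors with coefficients in a
finite set. That is, their values have no accumulation points.

The general form of their result \cite[Theorem~1.7]{BCLSZ} applies to
parameters $f$ that satisfy
\begin{equation}\label{eq:old}
  \aQ(T)\le f(T)\le \min_\ell n_\ell
  \qquad\text{for } T\in\FF^{n_1}\otimes\FF^{n_2}\otimes\FF^{n_3}.
\end{equation}
Many natural parameters are not of this kind. The asymptotic subrank measures
the rate at which $T$ can be converted to unit tensors. One may equally ask for
the rate of conversion to matrix multiplication tensors, to $W$-tensors or to
matrices (see, e.g.,~\cite{VC}). This paper determines which asymptotic
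parameters are discrete, and how large the tensors are that produce the
non-integral values of $\aQ$ and $\aSR$.

\subsubsection*{Previous work on discreteness}

Blatter, Draisma and Rupniewski \cite{BDR} showed that, over a finite field,
restriction-monotone parameters have well-ordered sets of values. Christandl,
Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ} proved well-orderedness
over every field for asymptotic rank and for each point of the asymptotic
spectrum. Neither result excludes accumulation from below.

More recently, single-copy formulas have been found for asymptotic slice rank,
by Sakabe, Do\u{g}an and Walter over $\CC$ \cite{SDW} and by Barez in positive
characteristic (see the account in~\cite{YG}). Alman, Li and Pratt \cite{ALP}
found one for asymptotic max-rank over every field. Such formulas show that a
particular parameter takes finitely many values in each format. Our subject is
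the complementary problem of what happens as the format grows.

For that problem, the main tool is \cite[Theorem~1.10]{BCLSZ}: there is a
number $N(c)$ such that every concise $c\times n_2\times n_3$ tensor with
$\max\{n_2,n_3\}>N(c)$ has asymptotic subrank $c$. The proof there gives
$N(c)\le c^{(4+o(1))c}$, and only the case $c=2$ is worked out precisely.

\subsubsection*{New results}

\begin{itemize}
\item We replace \eqref{eq:old} by a necessary and sufficient condition for
  discreteness, valid for every parameter that is monotone under asymptotic
  restriction.
\item We deduce discreteness for conversion rates to any fixed tensor, and for
  the infimum and supremum of any set of spectral points.
\item We prove a stronger theorem on narrow tensors, with the exact threshold.
  In particular we determine $N(c)$ for all $c$.
\item For every integer $x\ge2$ and every large real $x$, we determine the
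  largest dimension of a concise tensor with $\aQ(T)<x\le\min_\ell n_\ell$.
\end{itemize}

We do not prove that the asymptotic subrank is discrete over an infinite field
when the coefficients are unrestricted. That question remains open; see
Section~\ref{sec:finite}.

\subsection{Discreteness of asymptotic tensor parameters}

All tensors are nonzero and of order three, over an arbitrary field $\FF$. We
write $S\le T$ if $S$ is a restriction of $T$, and $S\lesssim T$ if
$S^{\boxtimes t}\le T^{\boxtimes(t+o(t))}$ as $t\to\infty$.

An \emph{asymptotic parameter} is a function $f$ from tensors to $\RR_{\ge0}$
such that $S\lesssim T$ implies $f(S)\le f(T)$. For example, let $F\ge1$ be any
restriction-monotone function that grows at most exponentially on powers. Then
the lower and upper limits of $F(T^{\boxtimes t})^{1/t}$ are asymptotic
parameters.

Let $U_\ell(c,m)$ be the direct sum of $c$ copies of the $m\times m$ identity
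matrix, placed on the two legs other than $\ell$. As a trilinear form,
\[
  U_1(c,m)=\sum_{i=1}^c\sum_{j=1}^m x_i\,y_{ij}\,z_{ij}.
\]
We call these the \emph{test tensors}. They include the unit tensors
$\unit c=U_\ell(c,1)$.

\begin{theorem}\label{th:main}
Let $\Lambda\subseteq\FF$ be a finite set containing $0$ and $1$, and let $f$
be an asymptotic parameter. The values of $f$ on tensors with coefficients in
$\Lambda$ form a well-ordered set, which has the same accumulation points as
the set of values of $f$ on test tensors.
\end{theorem}

For a tensor $S$ of rank at least two, let
$\rate(T\to S)=\sup\{u/t: S^{\boxtimes u}\le T^{\boxtimes t}\}$, where
$u\ge0$ and $t\ge1$ are integers. Spectral points are recalled in
Section~\ref{sec:prelim}.

\begin{corollary}\label{cor:apps}
On tensors $T$ with coefficients in a finite set, the following functions are
discrete:
\begin{enumerate}[\upshape(i)]
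\item every asymptotic parameter that is integer-valued on test tensors;
\item $\inf_{\phi\in\mathcal Z}\phi(T)$ and $\sup_{\phi\in\mathcal Z}\phi(T)$,
  for every nonempty set $\mathcal Z$ of spectral points;
\item $\rate(T\to S)$, for every fixed tensor $S$ of rank at least two;
\item $\aQ(T\boxtimes S)$, for every fixed tensor $S$.
\end{enumerate}
\end{corollary}

Item (i) covers asymptotic subrank, slice rank and rank at once. For
parameters with a single-copy formula, the restriction on the coefficients can
be dropped. Let $\Q_\ell(T)$ be the largest rank of a matrix in the span of the
$\ell$-slices of $T$.

\begin{corollary}\label{cor:maxrank}
Over every field, the asymptotic max-rank
$\lim_t \Q_\ell(T^{\boxtimes t})^{1/t}$ is discrete on the class of all
tensors.
\end{corollary}

\subsection{The exact threshold for narrow tensors}

A tensor with $c$ slices in direction $1$ is a restriction of $U_1(c,M)$ for
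large $M$. Theorem~\ref{th:main} rests on a sharp converse. For $c\ge2$ and
$m\ge1$ put
\[
  N(c,m)=(c-1)^{c-1}m^c+c-1,
  \qquad\text{with the single exception } N(2,2)=6.
\]

\begin{theorem}\label{th:narrow}
Let $c\ge2$ and $m\ge1$. Every concise
$T\in\FF^c\otimes\FF^{n_2}\otimes\FF^{n_3}$ with $\max\{n_2,n_3\}>N(c,m)$
satisfies $U_1(c,m)\lesssim T$. Over every field, this conclusion fails for
some concise $T$ with $c$ slices and $\max\{n_2,n_3\}=N(c,m)$.
\end{theorem}

Thus the least valid $N(c)$ is $(c-1)^{c-1}+c-1$. Its first values are
$2,6,30,260,3130$.

\subsection{Effective discreteness}

For $a\ge1$ and $1\le\kappa\le a$ define
\[
  \psi_a(\kappa)=(\kappa+1)\,(a/\kappa)^{\kappa/(\kappa+1)}.
\]
The derivative of $\ln\psi_a$ is $\ln(a/\kappa)/(\kappa+1)^2$, so $\psi_a$
increases from $2\sqrt a$ to $a+1$. Let $x$ be an integer $\ge2$ or a real
number $>4$. Put $a=\lceil x\rceil-1$, let $\kappa$ solve $\psi_a(\kappa)=x$,
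and define
\[
  B(x)=\lceil a^\kappa\rceil+a.
\]
For an integer $c$ we have $\kappa=a$, so $B(c)=N(c,1)$.

\begin{theorem}\label{th:effective}
Let $x$ be an integer $\ge2$ or a sufficiently large real number. Over every
field, the maximum of $\max_\ell n_\ell$ over all concise tensors
$T\in\FF^{n_1}\otimes\FF^{n_2}\otimes\FF^{n_3}$ with
$\aQ(T)<x\le\min_\ell n_\ell$ equals $B(x)$. The same holds with $\aSR$ in
place of $\aQ$.
\end{theorem}

In particular, a concise tensor whose asymptotic subrank is a non-integer
below the integer $c$ has all dimensions at most $(c-1)^{c-1}+c-1$. For real
$x$, the estimate \eqref{eq:psi} below gives $B(x)=x^{(L+o(1))x}$, where
$L\in(1/e,1]$ solves $(1+\ln L)/L=x-a$.

The next corollary implies \cite[Theorem~1.3]{BCLSZ} and makes no assumption
on the coefficients. Karam \cite{Kar} studies the corresponding subtensor
problem for non-asymptotic ranks.

\begin{corollary}\label{cor:minor}
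Let $f$ be $\aQ$ or $\aSR$. Every tensor $T$ with $c=\lceil f(T)\rceil\ge2$ has
a coordinate subtensor $T'$ with $f(T')=f(T)$ and all dimensions at most
$(c-1)^{c-1}+3c$. This bound cannot be made smaller than $(c-1)^{c-1}+c-1$.
\end{corollary}

\subsection{Tensor preliminaries}\label{sec:prelim}

We follow the terminology of \cite{BCLSZ}, and write tensors as trilinear
forms in $x$-, $y$- and $z$-variables. Tensor rank is $\R(T)$ and the
flattening ranks are $\R_\ell(T)$. A tensor is \emph{concise} if
$\R_\ell(T)=n_\ell$ for all $\ell$. Two tensors are \emph{equivalent} if each
restricts to the other. Every tensor is equivalent to a concise coordinate
subtensor. We define $\aSR$ by a lower limit, and recall that
$\aQ\le\aSR\le\min_\ell\R_\ell$.

Suppose that the variables of $T$ have integer weights such that every
monomial has total weight at least zero. A \emph{weight step} keeps only the
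monomials of weight zero. All \emph{degenerations} in this paper are
compositions of restrictions and weight steps.

A tensor has \emph{tight support} if there are integer weights, injective on
each of the three sets of variables, that give every monomial weight zero.
This property is preserved by Kronecker products and by deleting monomials. We
write $H$ for entropy and $h$ for binary entropy, both with natural
logarithms.

Strassen defines $S\lesssim T$ by
$S^{\boxtimes t}\le\unit{2^{o(t)}}\boxtimes T^{\boxtimes t}$. Our definition
implies his because $T\le\unit{\R(T)}$. The converse holds if $\aQ(T)>1$.
Otherwise $T$ has a flattening of rank one \cite[Theorem~1.8]{BCLSZ}, and
comparing flattening ranks gives $S\le T$. So the definitions agree.

A \emph{spectral point} is a restriction-monotone real function $\phi$ on
tensors that is additive under $\oplus$, multiplicative under $\boxtimes$, and
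satisfies $\phi(\unit1)=1$.

\begin{theorem}[Strassen \cite{Str88,Str91}]\label{th:strassen}\leavevmode
\begin{enumerate}[\upshape(i)]
\item We have $S\lesssim T$ if and only if $\phi(S)\le\phi(T)$ for all
  spectral points $\phi$. Moreover $\aQ(T)=\min_\phi\phi(T)$, and spectral
  points are monotone under degeneration.
\item The relation $\lesssim$ and the function $\aQ$ are unchanged by field
  extension.
\item If $T$ has tight support and $P$ is a probability distribution on its
  monomials, with marginals $P_1,P_2,P_3$, then
  $\aQ(T)\ge\exp(\min_\ell H(P_\ell))$.
\end{enumerate}
\end{theorem}

Write $E(m)=U_1(1,m)$. For a spectral point $\phi$, the function
$m\mapsto\phi(E(m))$ is completely multiplicative, nondecreasing and at most
$m$. Hence there is $p\in[0,1]$ with
\begin{equation}\label{eq:p}
  \phi(E(m))=m^p,\qquad \phi(U_1(c,m))=c\,m^p.
\end{equation}
Whenever $\phi$ is given, $p$ denotes this exponent. The other two directions
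have exponents of their own.

\section{Degenerations and lower bounds on spectral points}\label{sec:degen}

In this section $\FF$ is algebraically closed. We degenerate a concise tensor
to a combinatorial form without lowering its first or third flattening rank.
We then split off one large matrix as a direct summand.

\subsection{Degeneration to a sum of stars}

The following lemma combines the block decomposition of Flanders \cite{Fla}
with the pivot technique of Meshulam \cite{Mes}. Pivots are also used in
\cite[Section~5]{BCLSZ}.

\begin{lemma}\label{lem:stars}
Let $T\in\FF^{n_1}\otimes\FF^{n_2}\otimes\FF^{n_3}$ be concise and let
$k=\Q_2(T)$. Then $T$ degenerates to
\begin{equation}\label{eq:stars}
  F=\sum_{i=1}^k\Bigl(x_{i0}\,y_0\,z_{i0}
   +\sum_{j\in I_i}x_{i0}\,y_j\,z_{ij}
   +\sum_{j\in J_i}x_{ij}\,y_j\,z_{i0}\Bigr)
\end{equation}
for some sets $I_i,J_i\subseteq\{1,\dots,n_2-1\}$ with
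\[
  k+\sum_i|J_i|=n_1,\qquad k+\sum_i|I_i|=n_3.
\]
The tensor $F$ has tight support, and it degenerates to the sum of any subset
of its monomials.
\end{lemma}

\begin{proof}
Choose bases such that the $2$-slices are $M_0,\dots,M_{n_2-1}$, where $M_0$
has the $k\times k$ identity in its upper left corner and is zero elsewhere.
All minors of size $k+1$ of $M_0+\lambda M_j$ vanish identically in $\lambda$.
Their linear coefficients show that $M_j$ is zero in every position whose row
and column both exceed $k$.

Give weight $1$ to $y_j$ for $j\ge1$, weight $-1$ to $x_l$ and $z_l$ for $l>k$,
and weight $0$ to the other variables. The weight step yields
\[
  y_0\sum_{i\le k}x_iz_i+\sum_{l>k}P_l\,z_l+\sum_{l>k}x_l\,R_l.
\]
Here $P_l$ is a linear combination of the $x_iy_j$, and $R_l$ of the $y_jz_i$,
with $i\le k$ and $j\ge1$. The $P_l$ are $3$-slices of $T$, so they are
linearly independent. The same holds for the $1$-slices $R_l$.

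Now give $x_i$ weight $i$ and $z_i$ weight $-i$ for $i\le k$, and give $y_j$
weight $kj$. The monomials $x_iy_j$ have distinct weights, and so do the
$y_jz_i$. After a change of basis among the $z_l$ with $l>k$, the
lowest-weight monomials of the $P_l$ are distinct and have coefficient one.
Give $z_l$ the negative of the lowest weight in $P_l$. Treat the $R_l$ and
$x_l$ in the same way. The weight step yields \eqref{eq:stars}, after renaming
the variables.

Tightness is shown by the weights $in_2-j$ for $x_{ij}$, $j$ for $y_j$, and
$-in_2-j$ for $z_{ij}$. A monomial with $j\ge1$ has a variable that occurs
nowhere else, so a restriction deletes it. To delete $x_{i0}y_0z_{i0}$, give
$x_{i0}$ weight $1$, give $z_{ij}$ weight $-1$ for $j\in I_i$, and give all
other variables weight $0$.
\end{proof}

\subsection{Splitting off a matrix}

\begin{lemma}\label{lem:gain}
Let $D$ have tight support and exactly $a$ $x$-variables. Let $P$ be a
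distribution on its monomials with $P_1$ uniform. Suppose that $1\le g\le a^a$
and $aH(P_\ell)\ge\ln g$ for $\ell=2,3$. Then every spectral point satisfies
$\phi(D)\ge a^{1-p}g^{p/a}$.
\end{lemma}

\begin{proof}
Let $M=\lceil(a^a/g)^t\rceil$. The tensor $D^{\boxtimes at}\boxtimes E(M)$ has
tight support. Take the product of $at$ copies of $P$ with the uniform
distribution on $E(M)$. Its three marginals have entropy at least $at\ln a$.
Theorem~\ref{th:strassen} gives $\phi(D)^{at}M^p\ge a^{at}$. Now take roots and
let $t\to\infty$.
\end{proof}

We say that a tensor $T$ with $\R_1(T)=a+1$ \emph{admits} the pair $(g,w)$ if
\begin{equation}\label{eq:admit}
  \phi(T)\ge a^{1-p}g^{p/a}+w^p\qquad\text{for every spectral point }\phi.
\end{equation}

\begin{proposition}\label{prop:split}
Let $a\ge2$, $c=a+1$ and $n\ge a^2$. Let
$T\in\FF^c\otimes\FF^{n_2}\otimes\FF^{n+c}$ be concise.
\begin{enumerate}[\upshape(i)]
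\item $T$ admits one of the pairs $(1,n)$, $(2a,\lceil n/c\rceil-1)$ and
  $(2\sqrt a,\,n-a^2/4)$.
\item If $a$ is sufficiently large and $n\ge a^{a/4}$, then $T$ admits a pair
  with $g\ge1$ and $wg^{1/4}\ge n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stars}. Put $s_i=|I_i|$, ordered so that
$s_1\ge s_2\ge\cdots$, with $s_2=0$ if $k=1$. Let $\tau=c-k$. Then
$\sum_i|J_i|=\tau$ and $\sum_is_i=n+\tau$.

Let $Y=\bigcup_iJ_i$ and $w_0=|I_1\setminus Y|$, so that $w_0\ge s_1-\tau$.
Then
\begin{equation}\label{eq:w0}
  w_0\ge n-\sum_{i\ge2}s_i\qquad\text{and}\qquad w_0\ge n/c.
\end{equation}
The first bound is immediate. For the second, use $s_1\ge(n+\tau)/k$ and
\[
  \frac{n+\tau}{k}-\frac nc=\frac{\tau(n+c)}{kc}\ge\tau.
\]
The last inequality is trivial if $\tau=0$. Otherwise $k\le a$, so
$kc\le a^2+a<n+c$.

Let $D_0$ be the sum of the monomials $x_{i0}y_0z_{i0}$ with $i\ge2$ and all
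monomials $x_{ij}y_jz_{i0}$ with $j\in J_i$. These are $k-1+\tau=a$ monomials
with distinct $x$-variables. Give each of them probability $1/a$. The monomials
$x_{10}y_jz_{1j}$ with $j\in I_1\setminus Y$ form a copy of $E(w_0)$ that
shares no variable with $D_0$.

In each of three cases we degenerate $F$ to $D\oplus E(w)$, where $D$ is $D_0$
or a modification of it, and apply Lemma~\ref{lem:gain} to $D$. We use that for
every integer $b\ge2$,
\begin{equation}\label{eq:h}
  b\,h(1/b)=\ln b+(b-1)\ln\frac{b}{b-1}\ge\ln(2b).
\end{equation}

\emph{Case 1: $s_2=0$.} Take $D=D_0$ and $g=1$. By \eqref{eq:w0} we have
$w_0\ge n$.

\emph{Case 2: $I_2\setminus Y\neq\emptyset$.} Choose
$K\subseteq I_2\setminus Y$ of size $r\ge1$, with $2ar\le a^a$ and $r<w_0$.
In $D_0$, replace $x_{20}y_0z_{20}$ by the monomials $x_{20}y_jz_{2j}$ with
$j\in K$, each with probability $1/(ar)$. Their $y$- and $z$-variables occur
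nowhere else in $D$. Hence, for $\ell=2,3$,
\[
  aH(P_\ell)\ge a\,h(1/a)+\ln r\ge\ln(2ar).
\]
Delete the indices in $K$ from the copy of $E(w_0)$. Then $T$ admits
$(2ar,\,w_0-r)$. The choice $r=1$ is allowed because
$w_0\ge\lceil n/c\rceil\ge2$, and it gives the second pair in (i).

\emph{Case 3: $\emptyset\ne I_2\subseteq Y$.} Now $1\le s_2\le\tau$, so
$2\le k\le a$ and
\[
  \sum_{i\ge2}s_i\le(k-1)\tau\le a^2/4.
\]
Pick $j\in I_2$ and add $x_{20}y_jz_{2j}$ to $D_0$. Give it, and
$x_{20}y_0z_{20}$, probability $1/(2a)$. The variable $z_{2j}$ has probability
$1/(2a)$. The variable $y_0$ has probability $(k-\frac32)/a$, which lies between
$1/(2a)$ and $1-1/(2a)$. Hence, for $\ell=2,3$,
\[
  aH(P_\ell)\ge a\,h(1/(2a))\ge\ln(2\sqrt a).
\]
Since $j\in Y$, the copy of $E(w_0)$ is unaffected. By \eqref{eq:w0}, $T$
admits the third pair in (i).

\smallskip
It remains to prove (ii). Case 1 needs no change. If $1\le s_2\le a^6$, use
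Case 2 with $r=1$, or Case 3. Then $w\ge n-a^7-1\ge n/2$ and
$g\ge2\sqrt a\ge16$. If $s_2>a^6$, then $|I_2\setminus Y|\ge a^5$, and we use
Case 2 with $r=a^5$. Then $w\ge n/c-a^5\ge n/(2c)$ and
$g^{1/4}\ge a^{3/2}\ge2c$.
\end{proof}

\section{Exact thresholds}\label{sec:thresholds}

We now prove Theorems~\ref{th:narrow} and~\ref{th:effective}. By
Theorem~\ref{th:strassen}(ii), we may assume in Sections~\ref{sec:narrow}
and~\ref{sec:general} that $\FF$ is algebraically closed. The examples in
Section~\ref{sec:optimal} work over any field.

\subsection{Narrow tensors}\label{sec:narrow}

\begin{proof}[Proof of the first statement of Theorem~\ref{th:narrow}]
By symmetry, assume $n_3>N(c,m)$. Put $a=c-1$, $n=n_3-c$ and $n_0=a^am^c$, so
that $n\ge n_0$.

\emph{Suppose $c\ge3$.} We claim that each pair in
Proposition~\ref{prop:split}(i) satisfies $gw\ge n_0$. This is clear for the
first pair. For the third, $w\ge3n/4$ and $g\ge2$.

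For the second pair, if $(a,m)=(2,1)$, then $gw\ge4=n_0$. In all other cases
$n_0\ge6a$, and
\[
  2a\Bigl(\frac{n_0}{c}-1\Bigr)-n_0=\frac{a-1}{a+1}\,n_0-2a\ge\frac{n_0}3-2a\ge0.
\]
This proves the claim. Now \eqref{eq:admit}, the AM--GM inequality and
\eqref{eq:p} give, for every spectral point,
\[
  \phi(T)\ge a\cdot a^{-p}g^{p/a}+w^p\ge c\,(gw/a^a)^{p/c}\ge c\,m^p
  =\phi(U_1(c,m)).
\]
Hence $U_1(c,m)\lesssim T$.

\emph{Suppose $c=2$.} Here $n\ge m^2$, and $n\ge5$ if $m=2$. It suffices to
degenerate the tensor \eqref{eq:stars} to $E(r)\oplus E(w)$ with $rw\ge m^2$,
since then $\phi(T)\ge r^p+w^p\ge2m^p$.

If $k=1$, then $|J_1|=1$ and $|I_1|=n+1$, and we obtain $E(1)\oplus E(n)$.

If $k=2$, let $s_1\ge s_2$ be the sizes of $I_1$ and $I_2$, so $s_1+s_2=n$.
Put $r=\min\{m,s_2+1\}$. Keep $r$ of the monomials containing $x_{20}$, among
them $x_{20}y_0z_{20}$. At least $w=s_1-r+1$ monomials containing $x_{10}$
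avoid their $y$-variables.

If $r=m$, we use $s_1\ge\lceil n/2\rceil\ge2m-1$ to get $w\ge m$. If $r<m$,
then $n\ge m^2\ge2m>2s_2+2$, and
\[
  rw=(s_2+1)(n-2s_2)=n+s_2(n-2s_2-2)\ge m^2.\qedhere
\]
\end{proof}

\subsection{Tensors of arbitrary format}\label{sec:general}

We need two facts about $\psi_a$. Let $g\ge1$ and $p\in[0,1]$. The AM--GM
inequality with weights $\kappa/(\kappa+1)$ and $1/(\kappa+1)$ gives
\begin{equation}\label{eq:amgm}
  wg^{\kappa/a}\ge a^\kappa\quad\Longrightarrow\quad
  a^{1-p}g^{p/a}+w^p\ge\psi_a(\kappa).
\end{equation}
Also $\psi_a(\kappa)=a(1+1/\kappa)(\kappa/a)^{1/(\kappa+1)}$. So, uniformly for
$L=\kappa/a\in[1/5,1]$,
\begin{equation}\label{eq:psi}
  \psi_a(\kappa)=a+\frac{1+\ln L}{L}+O(1/a).
\end{equation}
In particular, for large $a$, the inequality $\psi_a(\kappa)>a$ forces
$\kappa>a/4$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:effective}]
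Let $c=a+1=\lceil x\rceil$. Let $T$ be concise, with all dimensions at least $c$
and $n_3\ge\lceil a^\kappa\rceil+c$. We must show that $\aQ(T)\ge x$.

By symmetry, assume $q:=\Q_1(T)\ge\Q_2(T)$. Write the $1$-slices as
$n_3\times n_2$ matrices $A_1,\dots,A_{n_1}$, in a basis with $\rank A_1=q$.
Let
\[
  r_i=\rank[A_1;\cdots;A_i]-\rank[A_1;\cdots;A_{i-1}],
\]
where the matrices are placed side by side. Then $\sum_ir_i=n_3$ and $r_i\le q$.
Let $b+1$ be the number of indices with $r_i>0$.

\emph{Suppose $b<c$.} Keep $c$ of the slices, including all those with $r_i>0$.
The resulting tensor has $\R_1=c$ and $\R_3=n_3$; pass to a concise subtensor.
For integral $x$, apply Theorem~\ref{th:narrow} with $m=1$. For large real $x$
we have $\kappa>a/4$, so Proposition~\ref{prop:split}(ii) and \eqref{eq:amgm}
give $\aQ(T)\ge\psi_a(\kappa)=x$.

\emph{Suppose $b\ge c$.} By \cite[Lemma~2.4]{BCLSZ}, there are
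$u_1,\dots,u_q\in\FF^{n_2}$ such that the vectors $A_iu_j$ with $j\le r_i$ form
a basis of $\FF^{n_3}$. Taking $j=1$ shows that $b+1\le\Q_2(T)\le q$.

Restrict $T$ to $\sum x_iy_j\,(A_iu_j)$, where the sum is over $r_i>0$ and
$j\le q$. On the third leg, map $A_1u_1$ to zero. Map the vectors $A_iu_1$ with
$i\ne1$, and $A_1u_j$ with $j\ne1$, to distinct variables. Give $x_1$ and $y_1$
weight $0$, the other $x$- and $y$-variables weight $1$, and all $z$-variables
weight $-1$. The weight step yields $U_2(1,b)\oplus E(w)$ with $w=q-1$.

By Lemma~\ref{lem:gain} with $g=1$, and the bounds above,
\[
  \phi(T)\ge b^{1-p}+w^p,\qquad w\ge b,\qquad (b+1)(w+1)\ge n_3>a^\kappa.
\]
If $b\ge c^2/4$, then $\phi(T)\ge2\sqrt b\ge c$. Otherwise $c\ge5$ and
$b+1<c^2/4+1\le a^2/2$, so $w+1>2a^{\kappa-2}$.

For integral $x$ this gives $w\ge2a^{a-2}$. By the AM--GM inequality,
\[
  \Bigl(\frac{\phi(T)}c\Bigr)^c\ge
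  \Bigl(\frac{b^{1-p}}{c-2}\Bigr)^{c-2}\Bigl(\frac{w^p}2\Bigr)^2.
\]
The logarithm of the right side is affine in $p$. At $p=0$ the right side is at
least $\frac14(1+\frac2{c-2})^{c-2}\ge1$. At $p=1$ it is at least
$a^{2a-4}/(a-1)^{a-1}\ge1$. Hence $\phi(T)\ge c$.

For large real $x$ we have $w\ge a^{\kappa-2}\ge c^{\kappa-3}$. Apply
\eqref{eq:amgm} and \eqref{eq:psi} with $c$ in place of $a$ to get
\[
  \phi(T)\ge c^{1-p}+w^p\ge\psi_c(\kappa-3)=x+1+O(1/a)\ge x.\qedhere
\]
\end{proof}

\subsection{Examples of optimality}\label{sec:optimal}

Consider the concise tensor
\[
  G_{a,n}=x_0y_0z_0+\sum_{i=1}^ax_iy_0z_i+\sum_{j=1}^nx_0y_jz_{a+j}
  \ \in\ \FF^{a+1}\otimes\FF^{n+1}\otimes\FF^{a+n+1}.
\]
The obstruction below is one of Strassen's support functionals \cite{Str91}.
We give a direct proof by a covering argument in the style of Sawin and
Tao~\cite{ST}.

\begin{lemma}\label{lem:hook}
Let $a,n\ge1$, $0<\rho<1$ and $Z(\rho)=a^{1-\rho}+n^\rho$. Then
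$\aSR(G_{a,n})\le Z(\rho)$. If $U_1(c,m)\lesssim G_{a,n}$, then
$c\,m^\rho\le Z(\rho)$.
\end{lemma}

\begin{proof}
Write $Z=Z(\rho)$. Assign mass $n^\rho$ to $x_0$ and $a^{-\rho}$ to every other
$x_i$. Assign mass $a^{1-\rho}$ to $y_0$ and $n^{\rho-1}$ to every other $y_j$.
Extend the masses multiplicatively to $G_{a,n}^{\boxtimes t}$. Each of the two
sets of variables then has total mass $Z^t$.

In every monomial, the masses $\alpha$ and $\beta$ of the $x$- and $y$-variable
satisfy $\alpha^{1-\rho}\beta^\rho\ge1$. So $\alpha\ge m^{\rho t}$ or
$\beta\ge m^{-(1-\rho)t}$. Therefore $G_{a,n}^{\boxtimes t}$ is the sum of a
tensor with first leg in a subspace $V$ and a tensor with second leg in a
subspace $W$, where
\[
  \dim V\le Z^tm^{-\rho t},\qquad \dim W\le Z^tm^{(1-\rho)t}.
\]
Taking $m=1$ bounds the slice rank by $2Z^t$, which proves the first claim.

Such covers pass to restrictions, and their dimensions add under direct sums.
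Let $(V',W')$ be a cover of $U_1(c^t,m^t)$. Some linear form vanishing on $V'$
has at least $c^t-\dim V'$ nonzero coordinates. Contracting with it gives a
matrix of rank at least $m^t(c^t-\dim V')$ whose columns lie in $W'$. Hence
$m^t\dim V'+\dim W'\ge c^tm^t$.

An asymptotic restriction therefore forces
$2^{o(t)}Z^tm^{(1-\rho)t}\ge c^tm^t$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{th:narrow}]
For $(c,m)=(2,2)$, the tensor $\sum_{i\le2,\,j\le3}x_iy_jz_{ij}$ has $n_3=6$
and $\R_2=3<cm$.

Otherwise take $G_{a,n}$ with $a=c-1$ and $n=a^am^c-1$. Its largest dimension
is $N(c,m)$. If $n=0$, then $\R_2=1<cm$. If $n\ge1$, then $Z(\rho)-cm^\rho$
vanishes at $\rho=0$ and has derivative $\ln n-\ln(a^am^c)<0$ there. So
Lemma~\ref{lem:hook}, for small $\rho$, excludes $U_1(c,m)\lesssim G_{a,n}$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{th:effective}]
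For $x=2$, take the $2\times2\times2$ $W$-tensor, whose asymptotic slice rank is
$3/2^{2/3}<2$ \cite{Str91,ST}.

Otherwise take $G_{a,n}$ with $n=\lceil a^\kappa\rceil-1\ge a$. Its dimensions
are at least $a+1\ge x$, and the largest is $B(x)$. If $\kappa=a$, the preceding
proof gives $Z(\rho)<x$ for small $\rho$. If $\kappa<a$, define $\rho\in(0,1)$
by $a^{\rho(\kappa+1)}=a/\kappa$. Then
\[
  Z(\rho)<a^{1-\rho}+a^{\kappa\rho}=\psi_a(\kappa)=x.
\]
In both cases $\aQ(G_{a,n})\le\aSR(G_{a,n})<x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Let $a=c-1$. We may assume that $T$ is concise, and then its dimensions are at
least $c$. If they are all at most $a^a+a$, take $T'=T$.

Otherwise, choose a nonzero minor of size $a^a+c$ in one flattening, and
nonzero minors of size $c$ in the other two. A minor of size $r$ involves at
most $r$ indices on each leg. So the three minors lie in a subtensor $T'$ with
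dimensions at most $a^a+3c$. By Theorem~\ref{th:effective},
\[
  c\le\aQ(T')\le f(T')\le f(T)\le c.
\]

For the last statement, take $T=U_2(1,a)\oplus E(a^a)$. It has $\R_1=c$, and
$f(T)=c$ by Lemma~\ref{lem:gain} and \eqref{eq:amgm}. Deleting any one of its
$a^a+a$ $z$-variables either lowers $\R_1$ or leaves a restriction of
$G_{a,a^a-1}$. Either way, $f$ drops below $c$.
\end{proof}

\section{Discreteness of asymptotic tensor parameters}\label{sec:discrete}

\subsection{General criterion}

We prove a statement that contains both Theorem~\ref{th:main} and
\cite[Theorem~1.7]{BCLSZ}. The case distinction on the smallest dimension is
taken from the proof of the latter.

\begin{theorem}\label{th:general}
Let $\mathcal C$ be a class of tensors, each of which is equivalent to a concise
member of $\mathcal C$. Let $f_0$ be a restriction-monotone real function on
test tensors. Suppose that $f\colon\mathcal C\to\RR_{\ge0}$ satisfies the
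following:
\begin{enumerate}[\upshape(i)]
\item equivalent tensors have the same value;
\item for $T\in\mathcal C$ and every test tensor $U$, the relation
  $U\lesssim T$ implies $f_0(U)\le f(T)$, and $T\le U$ implies $f(T)\le f_0(U)$;
\item $f$ takes finitely many values in each format.
\end{enumerate}
Then $f(\mathcal C)$ is well-ordered, and each of its accumulation points is an
accumulation point of the values of $f_0$.
\end{theorem}

Condition \eqref{eq:old} implies (ii) with $f_0(U_\ell(c,m))=c$, which recovers
\cite[Theorem~1.7]{BCLSZ}.

\begin{proof}
Let $T_1,T_2,\ldots\in\mathcal C$ be concise, with distinct values $f(T_j)$
converging to a real number $y$. By (iii), the largest dimension of $T_j$ tends
to infinity. Passing to a subsequence, we are in one of two cases.

In the first case the smallest dimension tends to infinity. Then
$\aQ(T_j)\to\infty$ by Theorem~\ref{th:effective}, and we put $V_m=\unit m$.

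In the second case there are $\ell$ and $c$ with $\R_\ell(T_j)=c$ for all $j$,
and we put $V_m=U_\ell(c,m)$. For each $m$ we have $V_m\lesssim T_j$ for large
$j$. This follows from Theorem~\ref{th:narrow} if $c\ge2$, and is clear if $c=1$.

In both cases $V_1\le V_2\le\cdots$, and there are $m_j\to\infty$ and $M_j$ such
that, for large $j$,
\[
  V_{m_j}\lesssim T_j\le V_{M_j}.
\]
One can take $M_j=\R(T_j)$ in the first case and $M_j=\Q_\ell(T_j)$ in the
second.

By (ii), $y=\sup_mf_0(V_m)$ and $f(T_j)\le y$. In particular, the original
sequence cannot be strictly decreasing, so $f(\mathcal C)$ is well-ordered. If
$f_0(V_m)=y$ for some $m$, then $f(T_j)=y$ for all large $j$, contradicting
distinctness. Hence $y$ is an accumulation point of the numbers $f_0(V_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The class of tensors with coefficients in $\Lambda$ is closed under taking
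concise subtensors, and is finite in each format. Apply
Theorem~\ref{th:general}, with $f_0$ the restriction of $f$ to test tensors.
Conversely, the test tensors have coefficients in $\Lambda$.
\end{proof}

\subsection{Conversion rates and other parameters}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
All the listed functions are asymptotic parameters, and we may add $0$ and $1$
to the coefficient set. So we only need to check discreteness on test tensors.
Item (i) is then immediate.

For the other items it suffices to check two properties. First, the value on
$\unit c$ tends to infinity with $c$. Second, for fixed $\ell$ and $c$, the
value on $U_\ell(c,m)$ is either unbounded or eventually constant in $m$. By
monotonicity, every bounded interval then contains only finitely many values.

(ii) By \eqref{eq:p}, the value on $U_\ell(c,m)$ is $c\,m^{p_\ell}$, for some
$p_\ell\in[0,1]$ that does not depend on $c$ or $m$.

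(iii) We have $\rate(\unit c\to S)\ge\ln c/\ln\R(S)$. Put $r=\R_\ell(S)$ and
$M=\Q_\ell(S)$, so that $S\le U_\ell(r,M)$. If $r=1$, then $M\ge2$ and the rate
from $U_\ell(c,m)$ is at least $\ln m/\ln M$. If $r\ge2$, flattening rank bounds
this rate by $\ln c/\ln r$. The bound is attained once $m\ge M^{\ln c/\ln r}$,
because then $r^u\le c^t$ implies $M^u\le m^t$.

(iv) The value on $\unit c$ is at least $c$. The $\ell$th flattening rank of
$U_\ell(c,m)\boxtimes S$ is $c\,\R_\ell(S)$, and the other two are at least $m$.
By Theorem~\ref{th:narrow}, the value is $c\,\R_\ell(S)$ for large $m$. This is
trivial if $c\,\R_\ell(S)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxrank}]
Take $\ell=3$. Alman, Li and Pratt \cite{ALP} proved, over every field, that the
asymptotic max-rank of $T\in\FF^{n_1}\otimes\FF^{n_2}\otimes\FF^{n_3}$ equals
\[
  \min_{0\le\rho\le1}\ \sum_u d_u^{\rho}\,e_u^{1-\rho}.
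\]
Here the pairs $(d_u,e_u)$ are the dimension vectors of the Harder--Narasimhan
factors of the $3$-slices, so $\sum_ud_u\le n_1$ and $\sum_ue_u\le n_2$. Thus
there are finitely many values in each format. On test tensors the value is the
integer $c$ or $cm$. Apply Theorem~\ref{th:general} to the class of all tensors.
\end{proof}

\subsection{The finiteness assumption}\label{sec:finite}

We finish by identifying the classes of tensors on which the criterion holds.
Call $S$ and $T$ \emph{asymptotically equivalent} if $S\lesssim T\lesssim S$.

\begin{proposition}\label{prop:necessary}
For a class $\mathcal C$ as in Theorem~\ref{th:general}, the following are
equivalent.
\begin{enumerate}[\upshape(a)]
\item In each format, $\mathcal C$ meets finitely many asymptotic equivalence
  classes.
\item Every asymptotic parameter that is discrete on test tensors is discrete
  on $\mathcal C$.
\end{enumerate}
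\end{proposition}

\begin{proof}
Theorem~\ref{th:general} shows that (a) implies (b).

Conversely, suppose that $T_1,T_2,\ldots\in\mathcal C$ have the same format and
are pairwise asymptotically inequivalent. Choose spectral points
$\phi_1,\phi_2,\ldots$ such that every pair of these tensors is separated by one
of them. Let $f=\sum_j\lambda_j\ln\phi_j$, where the $\lambda_j$ are independent
and uniform in $(0,2^{-j})$. Then $f$ is an asymptotic parameter with
$0\le f\le\ln\R$.

With probability one, the bounded values $f(T_i)$ are all distinct, so they
accumulate. On the other hand, $f(U_\ell(c,m))=\lambda\ln c+p_\ell\ln m$ with
$\lambda>0$ and $p_\ell\ge0$. So $f$ is discrete on test tensors, and (b) fails.
\end{proof}

We do not decide whether (a) holds for the class of all tensors over an infinite
field. For the asymptotic subrank alone, Theorem~\ref{th:effective} confines the
question to one format for each integer $c\ge2$. The values below $c$ form a
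finite set if and only if they do so on $\FF^N\otimes\FF^N\otimes\FF^N$ with
$N=(c-1)^{c-1}+c-1$.

\end{document}
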